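# Fréchet Distance in Planar Graphs of Non-Positive Curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under the Orthogonal Vector Hypothesis (OVH), the discrete Fréchet distance between two paths in an unweighted planar graph requires essentially quadratic time. Van der Hoog, van der Horst, Rotenberg and Wulf [ESA'25] proved this, and showed that $\tilde O(n^{1.5})$ time suffices in the three regular tilings of the plane. For the square tiling, a near-linear bound follows from recent work of Conradi, van der Hoog, Uldahl and Rotenberg.

We show that the dividing line is curvature. Consider the 2-connected plane graphs with $N$ vertices whose bounded faces are $k$-gons and whose interior vertices have degree at least $\ell$. If $1/k+1/\ell\le 1/2$, we compute the Fréchet distance between any two paths exactly, in $\tilde O(N)$ expected time. If $1/k+1/\ell>1/2$, there is no strongly subquadratic algorithm unless OVH fails. The algorithm needs no bound on the maximum degree or on the growth of balls. It covers simple polyominoes and the simply connected patches of every regular Euclidean or hyperbolic tiling.

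## 1 Introduction

A person and a dog each follow a sequence of points, and neither may go back. The discrete Fréchet distance is the length of the shortest leash that lets both finish. Dynamic programming computes it in quadratic time [11], and in general only logarithmic factors have been saved [6]. Driemel, van der Hoog and Rotenberg [10] introduced the problem for paths in a graph, where the leash is a shortest path.

**Conditional lower bounds.** Bringmann [3] gave the first quadratic lower bound. Buchin, Ophelders and Speckmann [5] extended it to approximation factors below 3, even on a line. Larger factors are now available in strongly subquadratic time [7, 15], and a constant factor in $O(n^{1+\varepsilon})$ time [16]. In planar graphs, the exact problem is hard with weights [10] and, by van der Hoog, van der Horst, Rotenberg and Wulf [13], also without them.

**Avoiding lower bounds through graph structure.** The authors of [13] also gave an exact $\tilde O((n+m)^{1.5})$-time algorithm for paths with $n$ and $m$ vertices in the triangular, square and hexagonal tilings. This raises the question of which structure makes the problem easy.

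Conradi, van der Hoog, Uldahl and Rotenberg [9] studied low-density curves in $\mathbb R^d$. In the $\ell_1$-plane, their $(1+\varepsilon)$-approximation takes near-linear time with no polynomial dependence on $1/\varepsilon$, so the square tiling should be regarded as settled by their work. They also show that paths in the three-dimensional grid need quadratic time.

These algorithms rely on coordinates and packing arguments in a normed space. Neither is available in a graph whose balls grow exponentially.

**Contribution.** Let $\mathcal G(k,\ell)$ be the class of 2-connected plane graphs in which every bounded face is a $k$-gon and every vertex not on the outer face has degree at least $\ell$. We determine the complexity of the Fréchet distance in each of these classes.

**Theorem 1.** *Fix $k\ge3$ and $\ell\ge2$. The input is a graph $G\in\mathcal G(k,\ell)$ with $N$ vertices and two paths $P,Q$ in $G$.*

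1. *If $1/k+1/\ell\le1/2$, their discrete Fréchet distance can be computed exactly in $\tilde O(N)$ expected time.*
2. *If $1/k+1/\ell>1/2$, it cannot be computed in $O(N^{2-\delta})$ time for any $\delta>0$, unless OVH fails.*

The condition in Part 1 says that the graph has non-positive curvature. For example, triangulations with interior degrees at least 6 admit a near-linear algorithm, and those with interior degrees at least 5 do not. To our knowledge, no strongly subquadratic exact algorithm was known for any of the classes in Part 1. The method also gives $\tilde O(n+m)$ expected time in all three infinite regular tilings of the plane (Theorem 15).

We build on several earlier ideas. Submatrices in which distances have the form $a(p)+b(q)$ can be crossed in time near-linear in their perimeter, by greedy steps along prefix minima [4, 14]. The algorithm of [13] combines this with the switching cells of Aronov et al. [1]. We also use the fact that distances in non-positively curved plane graphs count separating cuts; see Chepoi, Dragan and Vaxès [8]. Our lower bound uses the two-hub layout of [13] and the outer structure of Bringmann's reduction [3].

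The main new ingredient is a recursive decomposition along geodesics that meet every sphere only a few times. It splits the free-space matrix into additive submatrices with few switching cells on their sides.

## 2 Preliminaries

Let $P=(p_1,\dots,p_n)$ and $Q=(q_1,\dots,q_m)$ be paths in $G$, with $n,m\ge2$. Neither repeats a vertex, but they may share vertices. A *monotone walk* moves from a cell $(i,j)$ to $(i+1,j)$, $(i,j+1)$ or $(i+1,j+1)$. The distance $D_G(P,Q)$ is the minimum, over monotone walks from $(1,1)$ to $(n,m)$, of the largest $\operatorname{dist}(p_i,q_j)$ on the walk. All constants, including the exponents hidden by $\tilde O$, may depend on $k$.

**Decision variant.** For an integer $\Delta$, cell $(i,j)$ of the free-space matrix $M_\Delta$ is *free* if $\operatorname{dist}(p_i,q_j)\le\Delta$, and *blocked* otherwise. Columns correspond to $P$ and rows to $Q$. A cell is *reachable* from another if a monotone walk of free cells leads to it. The default starting cell is $(1,1)$.

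The value $D_G(P,Q)$ is an integer between $\operatorname{dist}(p_1,q_1)$ and $\operatorname{dist}(p_1,q_1)+n+m$. So $O(\log(n+m))$ decisions determine it, and we may assume that $(1,1)$ is free.

**Orthogonal vectors.** Given $U,W\subseteq\{0,1\}^d$, the OV problem asks whether some $u\in U$ and $w\in W$ are orthogonal. OVH [17] states that for every $\delta>0$ there is a constant $C$ such that no algorithm solves it in $O(M^{2-\delta})$ time when $|U|=|W|=M$ and $d=C\log M$.

**Submatrices of $M_\Delta$.** Subpaths $I\subseteq P$ and $J\subseteq Q$, each with at least one edge, define a *rectangle* $I\times J$. A pair of single edges defines a *unit square*, which has four cells. We partition the unit squares into rectangles, so neighbouring rectangles share boundary cells.

A *run* is a maximal sequence of consecutive free cells on one side of a rectangle. The reachable cells of a run form a suffix of it, which we store by its first cell.

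## 3 A lower bound under positive curvature

We reduce OV to a problem on two walks in $\mathbb Z^2$, and then realise that problem in $\mathcal G(k,\ell)$. A person at $(x,h)$ and a dog at $(x',h')$ are *compatible* if
$$|x-x'|+h+h'\ge6 .$$

Pad the vectors with a zero if needed, so that $d$ is odd. A *sweep* is a walk at height 0 from one side to the other. It may have a *bridge* of height $H$ over an interval. In that case it climbs vertically to height $H$ at one end of the interval, crosses, and descends at the other end.

The *block* of a vector $v$ consists of $d$ sweeps in alternating directions, turning at $x=\pm14$. Sweep $t$ has a bridge of height $4-2v_t$. The bridge is over $[1,13]$ if $t$ is odd and over $[-13,-1]$ if $t$ is even.

* The person traverses a block for each $u\in U$, extended so that it leads from $(-20,0)$ to $(20,0)$. Between blocks the person returns at height 0.
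* The dog starts at $(14,6)$, descends to $(14,-28)$ and climbs to $(14,0)$. It traverses a block for each $w\in W$, from $(14,0)$ to $(-14,0)$, and returns between blocks by a sweep without a bridge. Finally it descends to $(-14,-28)$ and climbs to $(-14,6)$.

**Lemma 2.** *There is a monotone traversal of the two walks through compatible positions if and only if $(U,W)$ contains an orthogonal pair.*

*Proof.* Let $u$ and $w$ be orthogonal. While the dog waits at height 6, the person goes to the start of the block of $u$. While the person waits at $(-20,0)$, the dog goes to the start of the block of $w$.

In sweep $t$, both move to the centre of the bridge and then both continue. They are always on opposite sides of that centre, or at it. If both are on top of their bridges, then $h+h'\ge6$. Otherwise $|x-x'|\ge6$. Afterwards the dog finishes while the person waits at $(20,0)$, and then the person finishes.

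Conversely, consider a compatible traversal. Only $(-20,0)$ is compatible with the dog's position $(14,-28)$, and only $(20,0)$ is compatible with $(-14,-28)$. So the person traverses the whole block of some $u$ between these two moments.

Call a moment in this period a *contact* if $|x-x'|\le1$. At a contact, $h+h'\ge5$. Hence both are on bridges over the same interval, and these bridges do not both have height 2. Since $|x'|\le14$, and $x-x'$ changes by at most 2 per move, each sweep $t$ of the person contains a contact. Choose one, and let it lie in sweep $j_t$ of the dog, where all the dog's sweeps are numbered consecutively.

The two intervals alternate, so $j_{t+1}-j_t$ is odd and positive. Suppose it is at least 3. Then the dog completes sweeps $j_t+1$ and $j_t+2$ while the person is between bridges $t$ and $t+1$, where $|x|\le14$. Both sweeps contain a contact. By parity, the first contact is on the person's bridge $t+1$ and the second is on bridge $t$, which is impossible.

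So $j_1,\dots,j_d$ are consecutive sweeps with bridges. They form the block of some $w$, and $u_tw_t=0$ for all $t$. ∎

*Proof of Theorem 1, Part 2.* Create a path $P$ with one vertex per position of the person's walk, and a path $Q$ likewise for the dog. Draw them side by side on a line, with a vertex $\alpha$ above and a vertex $\beta$ below.

Join each vertex $(x,h)$ of $P$ to $\alpha$ and $\beta$ by private paths of lengths $200+x-h$ and $200-x-h$. Join each vertex $(x',h')$ of $Q$ to $\alpha$ and $\beta$ by private paths of lengths $200-x'-h'$ and $200+x'-h'$. The result is plane, 2-connected and bipartite, and its faces have bounded length.

The private lengths lie in $[158,242]$ and change by one per step. So walking along $P$ or $Q$ never shortens the way to a hub, and no shortest path from $P$ to $Q$ uses both hubs. Therefore
$$\operatorname{dist}(p,q)=400-(|x-x'|+h+h').$$
By Lemma 2, $D_G(P,Q)\le394$ exactly for the yes-instances.

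We now fill all faces, including the outer one, without changing distances.

1. Into each face of length $s$, put a cylinder of quadrilaterals of height $s$. Close it with a vertex adjacent to every second vertex of its last ring. All faces are now quadrilaterals.
2. If $k=3$, put a vertex of degree 4 in each face. If $k\ge5$, join two opposite corners of each face by a path with $k-2$ edges. All faces are now $k$-gons.
3. If $\ell\ge3$, then either $k=3$ and $\ell\le5$, or $k\in\{4,5\}$ and $\ell=3$. Glue into each face an icosahedron, cube or dodecahedron, respectively, with one face removed. All degrees are now at least $\ell$.

In each step, a path through a filled face is no shorter than a path along its boundary. Declare one face to be outer. The graph lies in $\mathcal G(k,\ell)$, has $O(d(|U|+|W|))$ vertices, and is built in linear time. ∎

## 4 Upper bound

This section proves Part 1 of Theorem 1.

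**Algorithm overview.** We first show how to cross an additive rectangle in time proportional to its number of runs, up to logarithmic factors (Section 4.1). The total cost of a decomposition of $M_\Delta$ into such rectangles is then governed by a quantity that we call its load (Section 4.2). Suitable coordinates on the vertices yield a decomposition of small load (Section 4.3). Curvature enters in Sections 4.4 and 4.5, where we construct these coordinates.

### 4.1 Additive rectangles

A rectangle is *additive* if there are numbers $a_1,\dots,a_r$ and $b_1,\dots,b_s$ such that $(i,j)$ is free exactly when $a_i+b_j\le0$. We assume segment trees on both sequences. In logarithmic time they return range minima and maxima, and the first or last entry of a range on a given side of a threshold. In particular, we can list the runs in logarithmic time each.

Diagonal moves are unnecessary here. If $(i,j)$ and $(i+1,j+1)$ are free, then so is one of $(i+1,j)$ and $(i,j+1)$.

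**Definition 3.** A *trap* of a free cell $(i,j)$ is a pair $(x,y)$ with $x\ge i$ and $y\ge j$ such that

* $x=r$ or $a_{x+1}+\min b[j:y]>0$, and
* $y=s$ or $b_{y+1}+\min a[i:x]>0$.

No free walk from $(i,j)$ leaves $[i,x]\times[j,y]$. The coordinatewise minimum of two traps is a trap, so there is a smallest one. *Backward traps* are defined by reversing both sequences.

**Lemma 4.** *Let $u=(i,j)$ and $v=(i',j')$ be free, with $i\le i'$ and $j\le j'$. Then $v$ is reachable from $u$ if and only if:*

1. *no row or column of $[i,i']\times[j,j']$ is entirely blocked;*
2. *the smallest trap $(x,y)$ of $u$ has $x\ge i'$ or $y\ge j'$; and*
3. *the smallest backward trap $(x,y)$ of $v$ has $x\le i$ or $y\le j$.*

*Proof.* The conditions are clearly necessary. For sufficiency, let $i^*$ and $j^*$ minimise $a$ on $[i,i']$ and $b$ on $[j,j']$. By Condition 1, column $i^*$ and row $j^*$ are free throughout these ranges. By symmetry, it suffices to reach $(i^*,j^*)$ from $u$.

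Consider the cells $(x,y)$ reachable from $u$ with $x\le i^*$, $y\le j^*$, $a_x=\min a[i:x]$ and $b_y=\min b[j:y]$. Choose one that maximises $x+y$. If $x=i^*$ or $y=j^*$, we are done.

Otherwise, let $x'\le i^*$ be the first index after $x$ with $a_{x'}\le a_x$. By maximality, row $y$ has a first blocked cell $(X+1,y)$ with $x<X+1<x'$. Thus $\min a[i:X]=a_x$. Define $Y$ symmetrically. Then $(X,Y)$ is a trap of $u$ with $X<i'$ and $Y<j'$, contradicting Condition 2. ∎

**Lemma 5.** *Suppose an additive rectangle has $t$ runs on its four sides. Given at most one entry cell in each run of the left and bottom sides, we can find the cells of the top and right sides reachable from the entries in $O((t+1)\log^2(r+s))$ time.*

*Proof.* We first compute the smallest trap of a free cell $(1,j)$. Let its run end in row $y_0$, and put $\beta=\min b[j:y_0]$. Let $x_1$ be maximal with $\max a[1:x_1]\le-\beta$. Let $y_1$ be maximal with $\max b[j:y_1]\le-\min a[1:x_1]$. Every trap $(x,y)$ satisfies $y\ge y_0$, hence $x\ge x_1$, hence $y\ge y_1$.

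If $\min b[j:y_1]=\beta$, then $(x_1,y_1)$ is the smallest trap. Otherwise the minimum is attained in a row $y^*$ that belongs to a later run of the left side, starting in some row $j^*$. Every trap of $(1,j)$ or of $(1,j^*)$ has $y\ge y^*$. For such $y$ we have $\min b[j:y]=\min b[j^*:y]$. So the two cells have the same traps.

We process the first cells of the runs from top to bottom. After that, we can answer for any free cell of the left side in logarithmic time. The bottom side is symmetric, as are the backward traps on the top and right sides.

Now fix a free cell $v=(i',j')$ on the top or right side. For an entry $(1,j)$ with $j\le j'$, Condition 1 reads
$$\max a[1:i']+\min b[j:j']\le0\quad\text{and}\quad\min a[1:i']+\max b[j:j']\le0 .$$
These inequalities and Condition 3 restrict $j$ to an interval. Two range-maximum queries over the traps of the entries in that interval decide whether one of them satisfies Condition 2. Entries on the bottom side are symmetric.

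So we can test $v$ in logarithmic time. A binary search in each run finds its first reachable cell. ∎

### 4.2 Decompositions of small load

**Definition 6.** A *group* consists of a set $A$ of edge-disjoint subpaths of $P$, a set $B$ of edge-disjoint subpaths of $Q$, and functions $a$ and $b$ on their vertices. The subpaths are called *pieces*. One of the following must hold for all vertices $p$ of $A$ and $q$ of $B$:

* $\operatorname{dist}(p,q)=a(p)+b(q)$; or
* all pieces are single edges, $|\operatorname{dist}(p,q)-a(p)-b(q)|\le C$ for a constant $C$, and $\operatorname{dist}(p,q)$ can be evaluated in constant time.

A *decomposition* is a set of groups whose rectangles $I\times J$, for $I\in A$ and $J\in B$, partition the unit squares. Its *size* is the total number of edges in all pieces. Its *load* $L(\rho)$ is the number of pairs at distance $\rho$ that consist of a vertex on one side of a group and an endpoint of a piece on the other side, summed over all groups.

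A decomposition may have quadratically many rectangles. We will look at only a few of them.

**Lemma 7.** *Given a decomposition of size $S$, we can decide whether $D_G(P,Q)\le\Delta$ in time*
$$\tilde O\Big(S+\sum_\rho \frac{L(\rho)}{1+|\rho-\Delta|}\Big).$$

*Proof.* In each group, list the rectangles $I\times J$ with
$$\min_I a+\min_J b-C\le\Delta\le\max_I a+\max_J b+C .$$
This amounts to reporting intersecting intervals. It takes $\tilde O(S+K)$ time in total, where $K$ is the number of listed rectangles. Every unlisted rectangle is entirely free or entirely blocked.

*Counting.* Let $I\times J$ be listed, say with $|I|\ge|J|$, and let $q$ be an endpoint of $J$. Distances vary by at most $2|I|$ across the rectangle. So every $p\in I$ has $|\operatorname{dist}(p,q)-\Delta|=O(|I|)$, and
$$\sum_{p\in I}\frac1{1+|\operatorname{dist}(p,q)-\Delta|}=\Omega(1).$$
Each pair counted by the load is charged $O(1)$ times. Hence $K=O\big(\sum_\rho L(\rho)/(1+|\rho-\Delta|)\big)$.

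A run that ends before the end of its side ends in a cell at distance exactly $\Delta$. So the listed rectangles have $O(K+L(\Delta))$ runs.

*Filling.* A sweep partitions the remaining unit squares into $O(K+1)$ *filler* rectangles. Adjacent unit squares share cells, so each filler is entirely free or entirely blocked. If it has a reachable entry, it is free and we treat it as additive with $a=b=0$. Otherwise it contains no reachable cell.

*Ordering.* The rectangles can be ordered so that each comes after its left and bottom neighbours (compare [12]). Indeed, suppose the processed rectangles form a staircase, and consider the unprocessed rectangles at its inner corners, from left to right. Take the first one whose bottom side does not overhang its step; the last one has this property. Its left side cannot extend above the staircase, since it would then overlap the preceding rectangle. So it can be processed next. There are $O(K+1)$ adjacencies, and we find the order by topological sorting.

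*Propagating.* A walk enters a rectangle either at $(1,1)$ or at a cell of its left or bottom side that is shared with an earlier neighbour. We therefore compute the reachable cells on all top and right sides in order, using Lemma 5 for additive rectangles and brute force for single unit squares. ∎

### 4.3 Chain systems

Let $E_P$ and $E_Q$ be sets of edges of $P$ and $Q$, with sets of endpoints $V_P$ and $V_Q$. A vertex of $V_P$ is *terminal* if it lies on only one edge of $E_P$, and likewise for $Q$.

**Definition 8.** A *chain system* with parameter $\lambda\ge1$ consists of constants $c$ and $\kappa$, and integer functions $\phi_0,\dots,\phi_\kappa$ on $V_P$ and on $V_Q$. For $j\ge1$, the function $\phi_j$ has a range of length $O(N)$ and changes by at most one along an edge. An edge on which it takes the values $t-1$ and $t$ is a *$(j,t)$-edge*. We require the following, also with $P$ and $Q$ exchanged.

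* **(a)** For $p\in V_P$ and $q\in V_Q$, we have $c\cdot\operatorname{dist}(p,q)=\phi_0(p)+\phi_0(q)+\sum_{j\ge1}|\phi_j(p)-\phi_j(q)|$.
* **(b)** For all $q\in V_Q$, $j\ge1$, $\rho$ and $D\ge1$, only $O(D)$ edges of $E_P$ are $(j,t)$-edges with $|t-\phi_j(q)|\le D$ and have an endpoint at distance $\rho$ from $q$.
* **(c)** For all $q\in V_Q$ and $\rho$, at most $\lambda$ terminal vertices of $V_P$ are at distance $\rho$ from $q$.

**Lemma 9.** *Let $e=|E_P|+|E_Q|$. Given a chain system, we can compute in $\tilde O(e)$ time a random decomposition of $E_P\times E_Q$ of size $\tilde O(e)$. For every $\rho$, its expected load is $\tilde O(\lambda e)$.*

*Proof.* Translate each $\phi_j$ to be non-negative, and let $2^z=O(N)$ exceed twice its maximum. Choose $r_j$ uniformly from $\{0,\dots,2^z-1\}$. Give an edge $pp'$ the coordinates $y_j=\phi_j(p)+\phi_j(p')+r_j$.

Two values of $y_j$ are either equal, or lie in sibling dyadic intervals of length $2^{s}$ for a unique $s\le z$. For each $j$, choose a pair $(Y_j,Y'_j)$ of sibling intervals or of equal singletons, and let $2^{s_j}$ be their length. The corresponding group contains the edges of $E_P$ with $y_j\in Y_j$ for all $j$, and the edges of $E_Q$ with $y_j\in Y_j'$ for all $j$. Each pair of edges lies in exactly one group. Each edge lies in $O(\log^\kappa N)$ groups, which we find by sorting.

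Call a group *degenerate* if, for some $j$, the singleton $Y_j=Y_j'$ consists of $(j,t)$-edges. In a non-degenerate group, each difference $\phi_j(p)-\phi_j(q)$ is non-negative throughout or non-positive throughout. By (a), the distances then have the form $a(p)+b(q)$, and we take the maximal subpaths as pieces. In a degenerate group, the same holds except for terms $|\phi_j(p)-\phi_j(q)|\le1$, and we take single edges as pieces.

For the load, fix $\rho$, an edge of $E_Q$ with an endpoint $q$, and the type of pair chosen for each $j$. This determines one group. Let $p$ be an endpoint of one of its $P$-pieces, at distance $\rho$ from $q$. By (c), at most $\lambda$ such vertices are terminal.

If $p$ is not terminal, then either the group is degenerate or $P$ leaves some interval $Y_j$ at $p$. In both cases $p$ lies on a $(j,t)$-edge of $E_P$ such that $|t-\phi_j(q)|=O(2^{s_j})$ and $2t+r_j$ is within $O(1)$ of a multiple of $2^{s_j}$. By (b) there are $O(2^{s_j})$ candidate edges. Each satisfies the last condition with probability $O(2^{-s_j})$. So the expected number of such $p$ is $O(1)$. Summing over all edges and types proves the lemma. ∎

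### 4.4 Walls and cuts

**The surface.** Let $T$ be the regular tiling by $k$-gons in which $\lceil 2k/(k-2)\rceil$ tiles meet at each vertex. It is Euclidean for $k\in\{3,4,6\}$, which we call the *flat case*, and hyperbolic otherwise.

Replace each bounded face of $G$ by a tile of $T$. This gives a disc $X$ with total angle at least $2\pi$ at every interior vertex. So $X$ is a CAT(0) space, and a CAT($-1$) space in the hyperbolic case [2, Chapter II.5]. We use the following standard consequences [2].

* Geodesics are unique, and locally shortest curves are geodesics.
* The angles of a triangle are at most those of a Euclidean (respectively, hyperbolic) triangle with the same side lengths.

By the Gauss–Bonnet formula, the boundary of any disc in $X$ turns by at least $2\pi$. A curve that avoids the vertices can be unfolded into $T$, face by face.

**Walls.** In each tile, join each edge midpoint to the midpoint of the opposite edge if $k$ is even. If $k$ is odd, join it to the midpoints of the two edges at the opposite vertex. A half-turn about a midpoint exchanges the two adjacent tiles, so these segments continue straight across edges.

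The resulting curves are the *walls*. They are geodesics that avoid the vertices and end on $\partial X$, and any two meet at most once. Each edge is crossed at its midpoint by $c$ walls, where $c=1$ for even $k$ and $c=2$ for odd $k$.

Let $\operatorname{sep}(x,y)$ be the number of walls that separate two points. The following lemma is known [8]; we include a proof.

**Lemma 10.** *For vertices $p$ and $q$, we have $\operatorname{sep}(p,q)=c\cdot\operatorname{dist}(p,q)$.*

*Proof.* It suffices to find, for $p\ne q$, an edge at $p$ all of whose walls separate $p$ from $q$. The geodesic from $p$ to $q$ starts in some tile. Parametrise the boundary of this tile by $[0,k)$, with $p$ at 0. By symmetry, the geodesic leaves the tile at a position in $[1,k/2]$. The walls of the edge $[0,1]$ join position $1/2$ to positions in $[k/2,k/2+1]$. So the geodesic crosses each of them transversally, possibly at the point where it leaves the tile, and it cannot cross them again. ∎

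**Rulers.** We cannot simply split $X$ along walls. For $k\in\{3,6\}$, a wall may follow a side of a sphere for a long distance. We therefore cut in other directions.

An *axis* of $T$ is a line containing an edge if $k\ne3$, and a line containing an altitude of a tile if $k=3$. Axes meet walls transversally. In the flat case they are perpendicular to a family of walls.

Draw the two curves at a tiny distance $\varepsilon$ from each axis, and copy this symmetric pattern to every face of $X$. The resulting curves in $X$ are the *rulers*. We perturb them slightly so that no two cross on a wall. Only the combinatorial pattern is used by the algorithm.

Rulers avoid vertices and midpoints, and their total turning tends to 0 with $\varepsilon$. By Gauss–Bonnet they are simple arcs, and any two cross at most once.

The rulers cut $X$ into cells. Each vertex $v$ lies in a tiny *vertex cell*, whose consecutive sides differ in direction by $60^\circ$ or $90^\circ$. Join $v$ to the corners of this cell by *spokes*. Every other cell is a copy of a cell of $T$ or of part of one, so it has $O(1)$ sides and contains $O(1)$ midpoints.

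Let $H$ be the overlay of $G$, the walls, the rulers and the spokes. It has size $O(N)$. A *region* is a disc that is a union of faces of $H$. Its *weight* is the number of edge midpoints in it. We split regions recursively, starting with $X$.

**Lemma 11.** *Let $R$ be a region of the recursion whose weight $W$ exceeds a suitable constant. In time linear in the size of $R$, we can find an arc $\sigma$ in $H$ that splits $R$ into two regions of weight $\Omega(W)$. The arc consists of at most two parts of rulers and at most two spokes at one vertex. As $\varepsilon\to0$, it converges to a geodesic along axes.*

*Proof.* A *chord* is a maximal part of a ruler whose interior lies in the interior of $R$. Its limit passes each vertex with angle $\pi$ on one side, and is therefore a geodesic.

Root a spanning tree of the cell adjacency graph of $R$. The weight cut off by a chord is a signed sum of the subtree weights of the tree edges that cross it. So we obtain these weights for all chords in linear time. Let $\eta$ be a small constant. If some chord has weight at least $\eta W$ on both sides, we take it.

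Otherwise, every chord has a *light* side, of weight less than $\eta W$. A cell that lies on the fewest light sides lies on the heavy side of every chord bounding it. We find a cell $Z$ with the latter property by inspection. Chords cross pairwise at most once, so $Z$ is the intersection of the heavy sides of its bounding chords. Thus $Z$ and their light sides cover $R$. For small $\eta$ and large $W$, this is impossible if $Z$ has $O(1)$ sides. Hence $Z$ lies in the vertex cell of some vertex $v$.

List the sides of $Z$ that lie on rulers counterclockwise. Let $\sigma_i$ follow the spoke from $v$ to the end of side $i$, and then continue along the ruler of that side until it reaches $\partial R$. The second part may be empty. The arcs $\sigma_i$ meet only in $v$: near $v$ they form a pinwheel, and their limits are geodesics that leave $v$ in different directions.

These arcs split $R$ into wedges. Each wedge consists of a triangle of $Z$, which contains no midpoint, and possibly part of the light side of one chord. So each wedge has weight less than $\eta W$.

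If $v\in\partial R$, a single arc $\sigma_i$ leaves weight at least $W/3$ on both sides. Otherwise, the union of two arcs does. Each side then has at least three wedges, so the limit has angle at least $\pi$ on both sides of $v$ and is a geodesic. ∎

We call these arcs *cuts*. The recursion has depth $O(\log N)$ and takes $O(N\log N)$ time. A wall crosses a cut at most once, because the wall and the limit of the cut are transversal geodesics. By induction, **every wall meets every region in a single arc or not at all.**

### 4.5 Distances along walls and cuts

Let $\gamma$ be a directed wall or cut, parametrised by length. For a cut, positions and angles refer to its limit geodesic. Unfolding shows that walls cross $\gamma$ with gaps of length $O(1)$, that $O(1)$ walls cross per unit length, and that their angles with $\gamma$ are bounded away from $0$ and $\pi$.

For a wall crossing $\gamma$, let $\theta$ be the angle from the direction of $\gamma$ to the left half of the wall. Suppose two walls cross at positions $\tau<\tau'$ with angles $\theta$ and $\theta'$. If they meet, they form a triangle with $\gamma$, and the angle comparison gives:

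> **(∗)** If their left halves meet, then $\theta<\theta'$. If their right halves meet, then $\theta>\theta'$. In the hyperbolic case, they can meet only if $\tau'-\tau=O(1)$.

In the flat case we sort the crossing walls into *classes* by angle. Each class is evenly spaced along $\gamma$, up to an additive constant in its count.

| | $\gamma$ is a wall | $\gamma$ is a cut |
|---|---|---|
| $k=4$ | $90^\circ$ | $90^\circ$ |
| $k\in\{3,6\}$ | $60^\circ,120^\circ$, at equal rates | $30^\circ,90^\circ,150^\circ$, at rates $1:2:1$ |

Fix a point $z$ that lies neither on a wall nor on $\gamma$. If $\gamma$ is the cut of a region $R$, we require $z\in R$. Put $g(\tau)=\operatorname{sep}(\gamma(\tau),z)$.

A crossing wall is *approaching* if $z$ lies on its forward side, and *receding* otherwise. The function $g$ drops by one at each approaching wall and rises by one at each receding wall.

**Lemma 12.** *For every $\rho$, the positions with $g=\rho\pm O(1)$ lie in $O(1)$ intervals of length $O(1)$. The only exception is when $k\in\{3,6\}$, $\gamma$ is a wall, and $\rho=\min g\pm O(1)$.*

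*Proof.* Say $z$ lies to the left of $\gamma$. If a receding wall comes before an approaching one, their left halves must meet. In the hyperbolic case, (∗) therefore shows that all approaching walls precede all receding ones, outside one interval of length $O(1)$. So $g$ first falls and then rises, both at a linear rate.

In the flat case, (∗) shows that each class switches from approaching to receding once, at some position $\tau_i$. It also shows that these positions are ordered by angle, up to $O(1)$. Up to a constant factor, a constant shift and an error of $O(1)$, the function $g$ is therefore one of
$$|\tau-\tau_1|,\qquad |\tau-\tau_1|+2|\tau-\tau_2|+|\tau-\tau_3|,\qquad |\tau-\tau_1|+|\tau-\tau_2| .$$
The first arises for $k=4$, and the other two for cuts and for walls when $k\in\{3,6\}$. In the second, $\tau_2$ lies between $\tau_1$ and $\tau_3$ up to $O(1)$, so the slope vanishes only on an interval of length $O(1)$. The third is flat only at its minimum. ∎

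Now let $\sigma$ split $R$ into $R_1$ and $R_2$. Let $E_P$ be the set of edges of $P$ with midpoint in $R_1$, and $E_Q$ the set of edges of $Q$ with midpoint in $R_2$.

We represent an endpoint of such an edge by a point of the edge close to the midpoint, on that endpoint's side. This point lies in the same region as the midpoint, and on the same side of every wall as the endpoint.

Partition the walls crossing $\sigma$ into $\kappa=O(1)$ *chains* of pairwise disjoint walls. In the flat case, the chains are the classes. In the hyperbolic case, number the walls along $\sigma$ and group them by residue modulo a large constant. In both cases (∗) gives disjointness.

Let $\phi_j(p)$ count the walls of chain $j$ that separate $p$ from the start of $\sigma$. Let $\phi_0(p)$ count all other walls that do so.

**Lemma 13.** *These functions form a chain system with $\lambda=O(\log N)$. They can be computed in time linear in the size of $R$.*

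*Proof.* Traverse a spanning tree of the faces of $H$ in $R$, beginning at the start of $\sigma$. Keep a parity bit for each wall and a counter for each $j$. This computes all values in linear time.

Two walls of one edge meet at its midpoint, so they lie in different chains. Hence $\phi_j$ changes by at most one along an edge, and the $(j,t)$-edges are the edges crossed by the $t$-th wall of chain $j$.

*Property (a).* The walls of a chain are nested, so $|\phi_j(p)-\phi_j(q)|$ of them separate $p$ from $q$. A wall that does not cross $\sigma$ meets at most one of $R_1$ and $R_2$. So it separates at most one of $p$ and $q$ from $\sigma$, and it separates $p$ from $q$ exactly when it does so. Now apply Lemma 10.

*Property (c).* Let $p$ be terminal and not an end of $P$. One of its two edges has its midpoint in $R_1$ and the other does not. So one of its two half-edges meets $\sigma$ or the cut of an ancestor of $R$. If $\operatorname{dist}(p,q)=\rho$, then $\operatorname{sep}(\cdot,q)=c\rho$ at that point.

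By Lemma 12, each of these $O(\log N)$ cuts has all such points in $O(1)$ subarcs of length $O(1)$. Each subarc meets half-edges of only $O(1)$ vertices, and $P$ visits each vertex at most once.

*Property (b).* Let $\omega_1,\omega_2,\dots$ be the walls of chain $j$, and put $t_0=\phi_j(q)$. By Lemma 12, each $\omega_t$ crosses $O(1)$ edges with an endpoint at distance $\rho$ from $q$, unless the exception applies. This proves (b) for $k\notin\{3,6\}$.

Let $k\in\{3,6\}$. By symmetry, consider only $t_0<t\le t_0+D$. Let $\mu_t$ be the distance from $q$ to the nearest endpoint of an edge crossed by $\omega_t$. The walls are nested, so $\mu_{t'}\ge\mu_t+t'-t$ for $t'>t$. The exception requires $\mu_t=\rho\pm O(1)$, and so it occurs for only $O(1)$ values of $t$. It remains to show that one such wall contributes $O(D)$ edges.

Let $o_t$ be the point where $\omega_t$ crosses $\sigma$. If $t_0=0$, let $o_0$ be the start of $\sigma$. Direct the arc $\omega_t\cap R_1$ away from $o_t$, and let $\alpha$ be an approaching wall on it. Then $\alpha$ separates $o_t$ from $q$. Hence it meets $R_2$ as well as $R_1$, and it crosses $\sigma$. We claim that it does so between $o_{t_0}$ and $o_t$.

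* Suppose it crosses after $o_t$. It meets $\omega_t$ in $R_1$, and thus not in $R_2$. So it misses the part of $R_2$ before $\omega_t$, which connects $o_t$ to $q$.
* Suppose it crosses before $o_{t_0}$. To reach $\omega_t$ in $R_1$, it must cross $\omega_{t_0}$ in $R_1$. So it misses the part of $R_2$ after $\omega_{t_0}$, which connects $o_t$ to $q$.

Both cases are contradictions, which proves the claim. Only $O(D)$ walls cross $\sigma$ between $o_{t_0}$ and $o_t$. So $\operatorname{sep}(\cdot,q)$ rises at all but $O(D)$ crossings along $\omega_t\cap R_1$. The edges with an endpoint at distance $\rho$ therefore lie on a subarc of length $O(D)$. ∎

### 4.6 The algorithm

**Lemma 14.** *In $\tilde O(N)$ time we can compute a random decomposition of size $\tilde O(N)$ whose expected load is $\tilde O(N)$ for every $\rho$.*

*Proof.* Build the recursion of Lemma 11. The midpoints of an edge of $P$ and an edge of $Q$ either end in the same leaf region, or are separated for the first time by exactly one cut.

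For each cut, apply Lemmas 13 and 9 twice, once for each assignment of $P$ and $Q$ to its two sides. A leaf contains $O(1)$ pairs of edges. Each pair becomes its own group, and we obtain its distances from $O(1)$ traversals of the leaf, as in Lemma 13. Every edge and every face of $H$ belongs to $O(\log N)$ regions, which gives the bounds. ∎

*Proof of Theorem 1, Part 1.* Compute the decomposition of Lemma 14. The distances between $P$ and $Q$ take at most $n+m$ values. So for each $\Delta$, the sum in Lemma 7 has expectation $\tilde O(N)$, by the harmonic series.

Find $\operatorname{dist}(p_1,q_1)$ by breadth-first search, and then binary search for $D_G(P,Q)$. Every answer is correct, so the values of $\Delta$ that we test do not depend on the random choices. The total expected time is $\tilde O(N)$. ∎

## 5 The regular tilings of the plane

In an infinite tiling, two paths may span an area that is quadratic in their length. Here no cuts are needed, and the running time depends only on the paths.

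**Theorem 15.** *Let $P$ and $Q$ be paths in the triangular, square or hexagonal tiling, given by their coordinates. Then $D_G(P,Q)$ can be computed in $\tilde O(n+m)$ expected time.*

*Proof.* The walls form two or three families of evenly spaced parallel lines. Let $\phi_j(p)$ be the index of the strip of family $j$ that contains $p$, and let $\phi_0=0$. If the ranges of $\phi_j$ on $P$ and on $Q$ are disjoint, absorb that term into $\phi_0$. Each remaining range has length at most $n+m$.

Let $E_P$ and $E_Q$ contain all edges of the paths. Property (a) is Lemma 10, and (c) holds with $\lambda=2$.

For (b), as in Lemma 13, all but $O(1)$ of the walls within $D$ strips of $q$ contribute $O(1)$ edges each. On an exceptional wall, the flat part of $g$ lies, up to $O(1)$, between the lines through $q$ in the other two wall directions. It therefore has length $O(D)$.

Lemmas 9 and 7, with $N=n+m$, and a binary search finish the proof. ∎

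Theorem 1 assumes that all bounded faces have the same size. We leave open whether near-linear time is also possible in non-positively curved plane graphs with faces of different sizes.

## References

[1] B. Aronov, S. Har-Peled, C. Knauer, Y. Wang, C. Wenk. Fréchet distance for curves, revisited. ESA 2006.

[2] M. R. Bridson, A. Haefliger. *Metric Spaces of Non-Positive Curvature.* Springer, 1999.

[3] K. Bringmann. Why walking the dog takes time: Fréchet distance has no strongly subquadratic algorithms unless SETH fails. FOCS 2014.

[4] K. Bringmann, M. Künnemann. Improved approximation for Fréchet distance on $c$-packed curves matching conditional lower bounds. *Int. J. Comput. Geom. Appl.* 27, 2017.

[5] K. Buchin, T. Ophelders, B. Speckmann. SETH says: Weak Fréchet distance is faster, but only if it is continuous and in one dimension. SODA 2019.

[6] T. M. Chan, I. M. Hair. Shaving two logs for discrete and continuous Fréchet distance. arXiv:2610.16360, 2026.

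[7] S.-W. Cheng, H. Huang, S. Zhang. Constant approximation of Fréchet distance in strongly subquadratic time. STOC 2025.

[8] V. Chepoi, F. F. Dragan, Y. Vaxès. Distance and routing labeling schemes for non-positively curved plane graphs. *J. Algorithms* 61, 2006.

[9] J. Conradi, I. van der Hoog, F. Uldahl, E. Rotenberg. Tight Fréchet bounds for $\lambda$-low-density curves. arXiv:2604.24135, 2026.

[10] A. Driemel, I. van der Hoog, E. Rotenberg. On the discrete Fréchet distance in a graph. SoCG 2022.

[11] T. Eiter, H. Mannila. Computing discrete Fréchet distance. Technical report CD-TR 94/64, TU Wien, 1994.

[12] L. J. Guibas, F. F. Yao. On translating a set of rectangles. STOC 1980.

[13] I. van der Hoog, T. van der Horst, E. Rotenberg, L. Wulf. Fréchet distance in unweighted planar graphs. ESA 2025. arXiv:2504.17342.

[14] T. van der Horst, M. van Kreveld, T. Ophelders, B. Speckmann. The geodesic Fréchet distance between two curves bounding a simple polygon. arXiv:2501.03834, 2025.

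[15] T. van der Horst, T. Ophelders. A strongly-subquadratic $(3+\varepsilon)$-approximation for the Fréchet distance for paths in metric spaces. arXiv:2607.08893, 2026.

[16] H. Huang, Z. Wang, S. Zhang. Constant approximation of Fréchet distance in near-linear time. arXiv:2611.00240, 2026.

[17] R. Williams. A new algorithm for optimal 2-constraint satisfaction and its implications. *Theoret. Comput. Sci.* 348, 2005.
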